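\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Pt}{\mathfrak{Pt}}
\newcommand{\LMO}{Z^{LMO}}
\newcommand{\hid}{\widehat{id}}
\newcommand{\st}[2]{#1\!\frown\!#2}

\begin{document}

\title{The LMO invariant on the Ptolemy groupoid by cabling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen, Bene, Meilhan and Penner extended the LMO invariant of integral homology spheres to the Ptolemy groupoid, using diagrammatic formulas for three ways of gluing homology cylinders and homology handlebodies. We give a short proof of this theorem. Each gluing comes from an embedding of one handlebody in another, and an embedding acts on a surgery link by cabling a fixed tangle. Comparing it with the identity embedding gives a single formula for all three gluings. No surgery components are added, and the resulting operations involve only the Kontsevich integrals of tangles without closed components.
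\end{abstract}

\maketitle

\section{Introduction}

In \cite{ABMP}, Andersen, Bene, Meilhan and Penner related the invariant $\LMO$ of Le, Murakami and Ohtsuki \cite{LMO} to the combinatorics of fatgraphs. A marked fatgraph $G$ in a surface determines their ``rigid'' invariant $\nabla^r_G$ of homology cylinders, and through it a series of Jacobi diagrams $\rho(W)$ is attached to each Whitehead move $W$. Suppose that the moves $W_1,\dots,W_k$ represent an element $f$ of the Torelli group, and that $M_f$ arises by regluing a Heegaard splitting $H\cup_\iota H'$ with $f$. The main result \cite[Theorem 5.4]{ABMP} is the formula
\[
\LMO(M_f)=\big\langle v,\ (\rho(W_1)\bullet\dots\bullet\rho(W_k))\star v'\big\rangle .
\]
Here $v,v'$ are the rigid invariants of $H,H'$, and $\bullet$, $\star$, $\langle\ ,\ \rangle$ are explicit diagrammatic counterparts of three gluings, called stacking, shelling and pairing (see \S\ref{ops}).

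The work lies in showing that $\nabla^r_G$ is an invariant and in finding these operations. In \cite{ABMP}, invariance is deduced from universality theorems for finite type invariants, and so depends on the calculus of claspers and on the Andersen--Mattes--Reshetikhin invariant. Each gluing is then converted by Kirby calculus into a surgery on new components. These are handled with the Baker--Campbell--Hausdorff series and a formula for iterated surgery. The shortest alternative known to us is the LMO functor of Cheptea, Habiro and Massuyeau \cite{CHM}; see \cite{MO,CL} for earlier gluing formulas. It avoids universality, but its functoriality is again proved with new surgery components, the Baker--Campbell--Hausdorff series and iterated integration.

Our proof keeps the same surgery link throughout. An embedding of handlebodies is described by a tangle $E$, which we call its pattern (see \S\ref{patterns}), and the identity is described by a row $U$ of clasps. Let $\Theta_E$ denote contraction with the Kontsevich integral of $E$. By the cabling formula, the invariant of the surgered manifold is $\Theta_U(\omega)$ before the embedding is applied and $\Theta_E(\omega)$ afterwards, \emph{with the same series} $\omega$. The operator $\Theta_U$ is the identity plus terms of higher degree. Hence the embedding acts by
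\[
\Theta_E\,\Theta_U^{-1}
\]
(see Theorem \ref{thm:glue}). The three gluings are special cases (see Theorem \ref{thm:ops}), and the main result follows (see Theorem \ref{thm:main}).

The invariant $\nabla^r_G$, the representation $\rho$ and the elements $v,v'$ are those of \cite{ABMP}, in the same generality. What changes is the recipe for computing the three operations, which no longer involves a surgery (see Remark \ref{rem:same}). Beyond basic facts on the Kontsevich integral, we quote its cabling formula, the Gaussian definition of the LMO invariant of tangles, and the existence of clasper presentations. These are stated in \S\ref{defs}. No result of \cite{ABMP} and no gluing formula for $\LMO$ enters the proof.

Several ideas are borrowed. The description of embeddings of handlebodies by tangles, composed by cabling, is due to Habiro \cite{Habiro}. In \cite{HM}, which is the closest work in method, Habiro and Massuyeau used it to construct a functorial Kontsevich integral in a setting without surgery, and compared the result with the LMO functor. Our series $\mathfrak h$ is the ``hair'' of \cite{GK,GR}, and the special form of the linking matrix of a clasper is exploited in \cite{GR}. The view of homology cylinders as tangle exteriors goes back to Habegger \cite{Habegger}. Our contribution is to carry the cabling through the surgery and then to eliminate $\omega$ by inverting $\Theta_U$.

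\vskip .2cm
\noindent{\it Standard Notation.} We write $I=[0,1]$, $C=I^3$ and $1_\Sigma=\Sigma\times I$. The surface $\Sigma_{g,n}$ has genus $g$ and $n$ boundary components. Links and tangles are framed, and embeddings of $3$-manifolds preserve orientation. The result $M_L$ of surgery on $L\subset M$ is considered up to homeomorphism relative to the boundary.

\section{Definitions}\label{defs}

\subsection{Jacobi diagrams}

For an oriented $1$-manifold $\gamma$ and a finite set $S$, let $\A(\gamma,S)$ be the completed rational space of Jacobi diagrams, modulo AS, IHX and STU, whose legs either lie on the core $\gamma$ or are colored by $S$. Put $\B(S)=\A(\emptyset,S)$. The Poincar\'e--Birkhoff--Witt isomorphism $\chi$ turns a color into a core interval by averaging over all orders of attaching its legs \cite{BN}. A subscript on $\chi$ indicates the colors concerned.

The \emph{$i$-degree} of a diagram counts its trivalent vertices. A \emph{strut} $\st st$ is a single edge with ends colored $s$ and $t$. We let $\A_n$ be the space of strutless series on $n$ ordered colors, whatever their names, so that $\A_0=\A(\emptyset)$. It is complete for the $i$-degree. Disjoint union with a shift of colors gives $\otimes\colon\A_n\times\A_{n'}\to\A_{n+n'}$.

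The \emph{contraction} $D\circ_S D'$ is the sum, over all color-preserving bijections between the $S$-colored legs of $D$ and those of $D'$, of the diagrams obtained by gluing corresponding legs. If one of two series has no strut with both ends in $S$, their contraction is a finite sum in each degree and creates no circles. A group-like element of $\B(S)$ is the exponential, for disjoint union $\sqcup$, of a series of connected diagrams. It is therefore the exponential of its strut terms times a strutless series.

\subsection{The Kontsevich integral and the LMO invariant of tangles}\label{lmo}

A q-tangle is an oriented tangle in $C$ with bracketings of its upper and lower endpoints. We write $T\cdot T'$ for $T'$ placed above $T$, and $T\otimes T'$ for juxtaposition. As in \cite{ABMP}, the Kontsevich integral $Z$ is built from an even associator and takes the value $\sqrt\nu$ on cups and caps, where $\nu$ is its value on the unknot. It is group-like and respects both products. The strut terms of $\chi^{-1}Z(T)$ are the sum of $\pm\frac12\,\st cd$ over the crossings of $T$, where $c,d$ are the components that cross.

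Let $w=(w_i)$ assign bracketed words in $\{+,-\}$ to some components of $T$. The cable $T^w$ replaces the $i$th of them by parallel copies, oriented and bracketed according to $w_i$. The \emph{cabling formula} \cite[Theorem 4.2]{LM}, combined with the usual rules for reversing and deleting a component, reads
\begin{equation}\label{cable}
Z(T^w)=\Delta^w Z(T).
\end{equation}
Here $\Delta^w$ sums over all lifts of the legs to the parallel copies, with a sign for each leg on a reversed copy. Empty words are allowed.

Let $L$ be a link in $C$, disjoint from a q-tangle $T$ consisting of arcs. Suppose that its linking matrix $\lambda$ is unimodular, with $\sigma_\pm$ positive and negative eigenvalues. Orient $L$, cut each of its components at a point, and insert $\nu$ there. This turns $Z(L\cup T)$ into a series $\check Z(L\cup T)$ on intervals. Using the components of $L$ as colors, we have
\[
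\chi^{-1}\check Z(L\cup T)=\exp\Big(\tfrac12\sum_{c,d}\lambda_{cd}\,\st cd\Big)\sqcup Q,
\]
where $Q$ has no strut with both ends in $L$. A series of this form is called \emph{Gaussian} with matrix $\lambda$, and its \emph{integral} is $\exp\big(-\frac12\sum(\lambda^{-1})_{cd}\,\st cd\big)\circ_L Q$. If $c_\pm\in\A(\emptyset)$ is the integral for the $\pm1$-framed unknot, then
\begin{equation}\label{aarhus}
\chi^{-1}\LMO\big((C,T)_L\big)=c_+^{-\sigma_+}c_-^{-\sigma_-}\int\chi^{-1}\check Z(L\cup T).
\end{equation}
This is the \AA rhus form of the LMO invariant. It depends only on the surgered pair $(C,T)_L$, and for $T=\emptyset$ it is $\LMO(S^3_L)$. See \cite{BGRT2,BGRT3}, and \cite[\S3.5]{CHM} or \cite[\S2.3]{Mas} for tangles.

\subsection{Claspers}\label{claspers}

By a \emph{clasper} $\Gamma$ we mean a disjoint union of $Y$-graphs. We identify it with its surgery link, which has three Borromean components and three leaf components for each $Y$-graph. Call the Borromean components $b_1,\dots,b_p$, and let $a_j$ be the leaf clasped by $b_j$. With suitable orientations, this link visibly has the following property, which is the only one we need.

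\smallskip
\begin{itemize}
\item[$(*)$] Each $b_j$ bounds a disk which induces its framing and has algebraic intersection $1$ with $a_j$ and $0$ with every other component.
\end{itemize}
\smallskip

Let $V$ be a handlebody. Let $M$ be a compact oriented $3$-manifold with the integral homology of $V$, with $\partial M=\partial V$, and such that $H_1(\partial V)$ has the same kernel in $H_1(M)$ as in $H_1(V)$. Then $M=V_\Gamma$ for some clasper $\Gamma$; see \cite[Theorem 2.5]{Habegger} or \cite[Lemma 4.11]{AL}. We write $\mathcal H(V)$ for the set of manifolds $V_\Gamma$.

The elements of $\mathcal H(1_\Sigma)$ are the \emph{homology cylinders} over $\Sigma$. For $\Sigma=\Sigma_{g,1}$, they include the mapping cylinder $C(f)$ of every element $f$ of the Torelli group $\I_{g,1}$. For $H_g=\Sigma_{0,g+1}\times I$, the elements of $\mathcal H(H_g)$ are the \emph{homology handlebodies} with the standard Lagrangian.

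\subsection{Patterns}\label{patterns}

Let $T_n$ be a row of $n$ cups with endpoints on the top of $C$. The two ends of each cup are bracketed together, and some bracketing of the $n$ pairs is fixed. Let $V_n$ be the exterior of $T_n$, so that $V_0=C$.

A \emph{pattern} of type $(m,n)$ is a q-tangle $E$ consisting of $T_m$ and $n$ \emph{lower arcs}, the $i$th of which runs from the $(2i-1)$st to the $2i$th bottom endpoint. The bottom endpoints are bracketed like those of $T_n$. The \emph{clasp pattern} $U=U_n$, of type $(n,n)$, is a row of $n$ copies of a cap hooked through a cup, drawn with two positive crossings and the blackboard framing.

Let $N_n$ be a cube with $n$ one-handles on its top face. Placing a cube under a pattern $E$ and thickening the lower arcs according to their framings gives an embedding
\[
e_E\colon N_n\to V_m .
\]
Every embedding $N_n\to V_m$ is isotopic to some $e_E$: move the cube into position, and take the framed cores of the handles as lower arcs. Moreover, $e_U$ is isotopic to a homeomorphism, because $V_n$ is a boundary connected sum of $n$ solid tori whose cores are the meridians of the cups. A \emph{pattern for an embedding} $e\colon V_n\to V_m$ is a pattern $E$ such that $e_E$ is isotopic to $e\circ e_U$. One finds it by drawing the image under $e$ of the standard spine of $V_n$.

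\section{A general gluing formula}

\subsection{The operators $\Theta_E$}

For $M=(V_n)_\Gamma\in\mathcal H(V_n)$, set
\[
\nabla(M):=\chi^{-1}\LMO\big((C,T_n)_\Gamma\big).
\]
This depends only on $M$, since the pair $(C,T_n)_\Gamma$ is recovered by gluing the tubes around $T_n$ back to $\partial M$.

Given a pattern $E$ of type $(m,n)$, color its lower arcs by $X=\{x_1,\dots,x_n\}$ and its cups by $Y=\{y_1,\dots,y_m\}$. Define
\[
\kappa_E:=\chi^{-1}Z(E)\in\B(X\cup Y),\qquad
\Theta_E\colon\A_n\to\A_m,\quad \Theta_E(D):=D\circ_X\kappa_E .
\]
The result is strutless because $D$ is strutless and $\kappa_E$ has no strut with both ends in $Y$.

The part of $\kappa_U$ of $i$-degree zero is $\exp(\sum_i\st{x_i}{y_i})$, and contraction with it just renames $x_i$ as $y_i$. Thus $\mathrm{id}-\Theta_U$ raises the $i$-degree, and $\Theta_U$ has the inverse
\begin{equation}\label{inverse}
\Theta_U^{-1}=\sum_{k\ge0}(\mathrm{id}-\Theta_U)^k .
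\end{equation}

\begin{theorem}\label{thm:glue}
Let $E$ be a pattern for an embedding $e\colon V_n\to V_m$. For every clasper $\Gamma$ in $V_n$, the series $\nabla((V_n)_\Gamma)$ lies in $\A_n$, and
\[
\nabla\big((V_m)_{e(\Gamma)}\big)=\Theta_E\,\Theta_U^{-1}\,\nabla\big((V_n)_\Gamma\big).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:glue}}

The linking numbers between the leaves of a clasper change with the embedding. We first write the integral in a form which does not mention them.

Let $R$ be a series whose colors include $a_1,b_1,\dots,a_p,b_p$, and in which no strut has an end colored $b_j$ for any $j$. Define $\delta(R)$ by summing over all ways of gluing, for every $j$, the $a_j$-legs of $R$ bijectively to its $b_j$-legs, with a factor $-1$ for each glued pair. A term of $i$-degree $d$ has at most $3d$ legs with colors $b_j$, and it contributes only if it has equally many with colors $a_j$. So the sum is finite in each degree. No circles are created, since every $b_j$-leg is adjacent to a trivalent vertex.

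\begin{lemma}\label{lem:delta}
With $R$ as above, suppose that $\exp(\sum_j\st{a_j}{b_j})\sqcup R$ is Gaussian in the colors $a_j,b_j$. Then $\sigma_+=\sigma_-=p$, and its integral is $\delta(R)$.
\end{lemma}

\begin{proof}
Write $R=\exp(\frac12\sum\mu_{jk}\,\st{a_j}{a_k})\sqcup Q$, with $Q$ as in \S\ref{lmo}. Listing the $b_j$ first, we have
\[
\lambda=\begin{pmatrix}0&1\\1&\mu\end{pmatrix},\qquad
-\lambda^{-1}=\begin{pmatrix}\mu&-1\\-1&0\end{pmatrix}.
\]
The form $\lambda$ is nondegenerate and has an isotropic subspace of half the dimension, so $\sigma_\pm=p$. The integral glues some pairs of legs $b_j,b_k$ of $Q$ with weight $\mu_{jk}$, and glues the remaining $b_j$-legs to the $a_j$-legs of $Q$ with weight $-1$. The sum $\delta(R)$ does the same, because the two ends of each strut $\st{a_j}{a_k}$ must be glued to legs $b_j,b_k$ of $Q$, with sign $(-1)^2$.
\end{proof}

\begin{proposition}\label{prop:key}
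For every clasper $\Gamma$ in $N_n$, there is a series $\omega\in\A_n$ such that
\[
\nabla\big((V_m)_{e_E(\Gamma)}\big)=\Theta_E(\omega)
\]
for all $m$ and all patterns $E$ of type $(m,n)$.
\end{proposition}

\begin{proof}
Isotope the link $\Gamma$ so that it meets the $i$th handle in parallel copies of the core, and record their orientations in a bracketed word $w_i$. Let $P$ be the q-tangle in which $\Gamma$ meets the cube. For every pattern $E$, we then have
\begin{equation}\label{split}
e_E(\Gamma)\cup T_m=P\cdot E^w .
\end{equation}
Slice $P$ into elementary q-tangles, and cut each component of $\Gamma$ at a point on a slicing level. Let $\check Z(P)$ be the product of the values of $Z$ on the slices, with $\nu$ inserted at the cuts.

We now separate $E$ from $P$. On a row of $n$ caps, consider the diagram with $k_i$ edges joining the $i$th cap to vertices colored $x_i$. Let $\mathfrak h$ be the sum of these diagrams over all $k_1,\dots,k_n\geq0$, with coefficients $1/(k_1!\cdots k_n!)$. By the definition of $\chi$,
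\[
\mathfrak h\circ_X\kappa_E=\chi_X(\kappa_E)=\chi_Y^{-1}Z(E).
\]
Set
\[
F:=\chi^{-1}\big(\check Z(P)\cdot\Delta^w\mathfrak h\big).
\]
This series is colored by $X$ and the components of $\Gamma$, and it does not depend on $E$. The operations leading from $\mathfrak h$ to $F$ act only on the core and the legs attached to it, so they commute with contraction over $X$. Hence \eqref{split} and \eqref{cable} give
\begin{equation}\label{FE}
\chi^{-1}\check Z\big(e_E(\Gamma)\cup T_m\big)=F\circ_X\kappa_E .
\end{equation}

The series $F$ is group-like, since $\check Z(P)$ and $\mathfrak h$ are group-like and composition, $\Delta^w$ and $\chi$ are coalgebra maps. Its strut terms are of two kinds. Those from $\check Z(P)$ record the linking matrix of $\Gamma$ for the standard embedding of $N_n$ in $\mathbb R^3$. Those from $\Delta^w\mathfrak h$ are the struts $\st c{x_i}$, weighted by the algebraic number of passages of the component $c$ through the $i$th handle. By $(*)$, the only strut term involving $b_j$ is $\st{a_j}{b_j}$, with coefficient $1$. Therefore
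\[
F=\exp\Big(\sum_j\st{a_j}{b_j}\Big)\sqcup R,
\]
where every strut in $R$ has the form $\st{a_j}{a_k}$ or $\st{a_j}{x_i}$.

The Gaussian series \eqref{FE} thus equals $\exp(\sum_j\st{a_j}{b_j})\sqcup(R\circ_X\kappa_E)$, and no strut in $R\circ_X\kappa_E$ has an end colored $b_j$. By \eqref{aarhus} and Lemma \ref{lem:delta},
\[
\nabla\big((V_m)_{e_E(\Gamma)}\big)
=(c_+c_-)^{-p}\,\delta(R\circ_X\kappa_E)
=(c_+c_-)^{-p}\,\delta(R)\circ_X\kappa_E .
\]
The second equality holds because $\delta$ and $\circ_X$ glue disjoint sets of legs. Finally, $\delta(R)$ is strutless: each strut of $R$ has an end colored by some $a_j$, which $\delta$ attaches to a component with a trivalent vertex. We may therefore take $\omega=(c_+c_-)^{-p}\delta(R)$.
\end{proof}

To prove Theorem \ref{thm:glue}, isotope $\Gamma$ to $e_U(\Gamma')$ for a clasper $\Gamma'$ in $N_n$. Then $e(\Gamma)$ is isotopic to $e_E(\Gamma')$. Proposition \ref{prop:key}, applied to $\Gamma'$, gives
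\[
\nabla\big((V_n)_\Gamma\big)=\Theta_U(\omega)\in\A_n
\qquad\text{and}\qquad
\nabla\big((V_m)_{e(\Gamma)}\big)=\Theta_E(\omega),
\]
and we eliminate $\omega$ by \eqref{inverse}.\qed

\section{Diagrammatic formulas for the three gluings}

\subsection{The rigid invariant}

We next check that $\nabla^r_G$ is the invariant $\nabla$, read through a homeomorphism between $1_\Sigma$ and $V_h$, where $h$ is the rank of $H_1(\Sigma)$. This serves only to match the definition in \cite{ABMP}. The later arguments work with any such homeomorphism.

Here is that definition \cite[\S3.3 and Remark 3.5]{ABMP}. A marked fatgraph $G$ is a spine of $\Sigma$ which is trivalent except for a tail ending on $\partial\Sigma$. It has a preferred maximal tree, and the $h$ other edges are called generators. The part of $1_\Sigma$ over the tail is identified with $C$. Take curves $l_1,\dots,l_h$ at distinct heights, where $l_i$ starts near $C$, follows the tree, crosses the $i$th generator and returns along the tree. Give each $l_i$ a $0$-framed meridian $m_i$. These meridians are placed side by side and pulled into $C$, so that the link $K_G=\bigcup_i(l_i\cup m_i)$ meets $C$ in $T_h$, whose pairs of endpoints are bracketed from the right. For a homology cylinder $M$, one chooses a link $L_0\subset V_h\subset C$ with $M=(1_\Sigma)_{L_0\cup K_G}$. Then $\nabla^r_G(M)$ is the strutless part of $\chi^{-1}\LMO((C,T_h)_{L_0})$.

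\begin{lemma}\label{lem:theta}
There is a homeomorphism $\theta_G\colon1_\Sigma\to V_h$ such that
\[
(1_\Sigma)_{L_0\cup K_G}=(1_\Sigma)_{\theta_G^{-1}(L_0)}
\]
for every link $L_0$ in $V_h$. Consequently $\nabla^r_G$ is well defined on homology cylinders, and
\[
\nabla^r_G\big((1_\Sigma)_\Gamma\big)=\nabla\big((V_h)_{\theta_G(\Gamma)}\big).
\]
\end{lemma}

\begin{proof}
Push $L_0$ into $e_U(N_h)$. The disk bounded by $m_i$ is pierced once by $l_i$ and once by the $i$th handle of $e_U(N_h)$. Slide this handle over $l_i$, along an arc in the disk, so as to remove its intersection with the disk. Each pair $l_i\cup m_i$ now lies in a solid torus missing the handlebody. Surgery on the pair gives back that solid torus, so $K_G$ can be erased.

What remains is an embedding $j\colon N_h\to1_\Sigma$, independent of $L_0$, whose $i$th handle follows $l_i$. Cutting $1_\Sigma$ along the disks dual to the generators leaves a ball. In it, the $2h$ half-handles run monotonically along the tree from the cube to the $2h$ copies of these disks, and so form a braid. Thus the complement of $j(N_h)$ is a collar of the boundary, and $j$ is isotopic to a homeomorphism. Replace $j$ and $e_U$ by homeomorphisms isotopic to them, and put $\theta_G=e_U\circ j^{-1}$.

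It follows that $(V_h)_{L_0}$ is just $M$ with its boundary reparametrized by $\theta_G$. So $M$ determines $(C,T_h)_{L_0}$, and for $M=(1_\Sigma)_\Gamma$ one may take $L_0=\theta_G(\Gamma)$. By Theorem \ref{thm:glue}, there are no struts to discard.
\end{proof}

\subsection{Stacking, shelling and pairing}\label{ops}

Fix marked fatgraphs $C_g$ in $\Sigma_{g,1}$ and $\overline C_g$ in $\Sigma_{0,g+1}$, for instance those of \cite[\S4.3]{ABMP}. Lemma \ref{lem:theta} identifies $1_{\Sigma_{g,1}}$ with $V_{2g}$ and $H_g$ with $V_g$, in such a way that both rigid invariants become $\nabla$. Regard $\Sigma_{g,1}$ as the complement of a disk in $\partial H_g$, and let $S^3=H_g\cup_\iota H_g$ be the standard Heegaard splitting.

Let $M,M'\in\mathcal H(1_{\Sigma_{g,1}})$ and $H,H'\in\mathcal H(H_g)$. Each of the three gluings substitutes two of these manifolds for two fixed handlebodies.

\begin{itemize}
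\item The \emph{stacking} $M\cdot M'$ substitutes $M$ and $M'$ for the lower and upper halves of $1_{\Sigma_{g,1}}$.
\item The \emph{shelling} $M*H$ substitutes $M$ for the part over $\Sigma_{g,1}$ of a boundary collar of $H_g$, and $H$ for the complement of the collar.
\item The \emph{pairing} $H\cup_\iota H'$ substitutes $H$ and $H'$ for the two halves of $S^3$.
\end{itemize}

In each case, shrink the two handlebodies slightly and join them by a one-handle. In the third case, also remove a small ball from their complement in $S^3$. The boundary connected sum of $V_n$ and $V_{n'}$ is the exterior $V_{n+n'}$ of $T_n\otimes T_{n'}$, to which we give the product bracketing. We thus obtain three embeddings
\[
V_{4g}\to V_{2g},\qquad V_{3g}\to V_g,\qquad V_{2g}\to V_0 .
\]
Draw patterns $E_{\rm st}$, $E_{\rm sh}$, $E_{\rm p}$ for them once and for all. For $A,A'\in\A_{2g}$ and $D,D'\in\A_g$, define
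\begin{equation}\label{defops}
\begin{aligned}
A\bullet A'&:=\Theta_{E_{\rm st}}\Theta_U^{-1}(A\otimes A')\in\A_{2g},\\
A\star D&:=\Theta_{E_{\rm sh}}\Theta_U^{-1}(A\otimes D)\in\A_g,\\
\langle D,D'\rangle&:=\Theta_{E_{\rm p}}\Theta_U^{-1}(D\otimes D')\in\A(\emptyset).
\end{aligned}
\end{equation}
In each degree, these are finite expressions in the Kontsevich integrals of the three patterns and of a single clasp.

\begin{theorem}\label{thm:ops}
For all $M,M',H,H'$ as above,
\begin{align*}
\nabla^r_{C_g}(M\cdot M')&=\nabla^r_{C_g}(M)\bullet\nabla^r_{C_g}(M'),\\
\nabla^r_{\overline C_g}(M*H)&=\nabla^r_{C_g}(M)\star\nabla^r_{\overline C_g}(H),\\
\LMO(H\cup_\iota H')&=\big\langle\nabla^r_{\overline C_g}(H),\nabla^r_{\overline C_g}(H')\big\rangle .
\end{align*}
\end{theorem}

\begin{proof}
Present the two factors by claspers $\Gamma\subset V_n$ and $\Gamma'\subset V_{n'}$. Under juxtaposition, $Z$ is multiplicative and the linking matrix is a direct sum. So \eqref{aarhus} gives
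\[
\nabla\big((V_{n+n'})_{\Gamma\cup\Gamma'}\big)=\nabla\big((V_n)_\Gamma\big)\otimes\nabla\big((V_{n'})_{\Gamma'}\big).
\]
By construction, the glued manifold arises by surgery on the image of $\Gamma\cup\Gamma'$ under the corresponding embedding. Now apply Theorem \ref{thm:glue}.
\end{proof}

\begin{rem}\label{rem:same}
The three identities determine the operations on rigid invariants of manifolds. On such elements, \eqref{defops} is therefore independent of the choice of patterns. It also agrees there with any other formulas for the three gluings, in particular with the surgery formulas of \cite[\S4.3]{ABMP}. Theorem \ref{thm:main} evaluates the operations only on such elements.
\end{rem}

\section{Extension of the LMO invariant to the Ptolemy groupoid}

The objects of the \emph{Ptolemy groupoid} $\Pt(\Sigma_{g,1})$ are the marked fatgraphs in $\Sigma_{g,1}$. Its morphisms are the sequences of Whitehead moves, two sequences being identified when they have the same source and target. A \emph{representation} in a group is a map on morphisms which takes concatenation to product. A representation
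\[
\hid\colon\Pt(\Sigma_{g,1})\to\I_{g,1}
\]
\emph{extends the identity} at the base fatgraph $G$ if it takes the morphism $G\to f(G)$ to $f$ for every $f\in\I_{g,1}$.

In \cite{ABMP}, such a representation is taken from the algorithms of \cite{ABP}. The theorem below holds for that one and for any other, and existence can be seen directly. A mapping class which fixes a marked fatgraph fixes its tail, hence every oriented edge, and so is trivial. Choose one fatgraph in each $\I_{g,1}$-orbit, with $G$ among those chosen. Let $t(G')$ be the unique element of $\I_{g,1}$ carrying a chosen fatgraph to $G'$. Then $\hid(G'\to G'')=t(G')^{-1}t(G'')$ extends the identity at $G$.

For a morphism $W$, set
\[
\rho(W):=\nabla^r_{C_g}\big(C(\hid(W))\big)\in\A_{2g}.
\]
We follow the conventions of \cite[\S5.1]{ABMP}, under which $C(ff')=C(f)\cdot C(f')$ and $H\cup_{\iota\circ f}H'=H\cup_\iota(C(f)*H')$.

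\begin{theorem}\label{thm:main}
Suppose that $\hid$ extends the identity at $G$. Then $\rho$ is a representation of $\Pt(\Sigma_{g,1})$ for the product $\bullet$. Let $f\in\I_{g,1}$, and let
\[
G\xrightarrow{W_1}G_1\xrightarrow{W_2}\cdots\xrightarrow{W_k}G_k=f(G)
\]
be a sequence of Whitehead moves. Let $M=H\cup_\iota H'$ be a splitting of an integral homology sphere with $H,H'\in\mathcal H(H_g)$, and put $M_f=H\cup_{\iota\circ f}H'$. Then
\[
\LMO(M_f)=\big\langle v,\ (\rho(W_1)\bullet\dots\bullet\rho(W_k))\star v'\big\rangle,
\]
where $v=\nabla^r_{\overline C_g}(H)$ and $v'=\nabla^r_{\overline C_g}(H')$. For the standard splitting of $S^3$, both $v$ and $v'$ equal $v_0=(\chi^{-1}\sqrt\nu)^{\otimes g}$.
\end{theorem}

\begin{proof}
By the first identity of Theorem \ref{thm:ops}, the map $f\mapsto\nabla^r_{C_g}(C(f))$ takes products in $\I_{g,1}$ to $\bullet$-products. Its image is therefore a group under $\bullet$, and $\rho$ is a representation in this group. Since $\hid(W_1)\cdots\hid(W_k)=f$, we have
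\[
\rho(W_1)\bullet\dots\bullet\rho(W_k)=\nabla^r_{C_g}(C(f)).
\]
The third and second identities, applied to $M_f=H\cup_\iota(C(f)*H')$, give
\[
\LMO(M_f)=\big\langle v,\nabla^r_{\overline C_g}(C(f)*H')\big\rangle
=\big\langle v,\nabla^r_{C_g}(C(f))\star v'\big\rangle .
\]
Finally, $H_g$ is presented by the empty clasper, so its rigid invariant is $\chi^{-1}Z(T_g)=v_0$.
\end{proof}

\section{Concluding remarks}

The series $\omega$ of Proposition \ref{prop:key} was computed from a particular drawing of a clasper, and we never had to check its invariance. This follows afterwards from $\omega=\Theta_U^{-1}\nabla(M)$. The renormalized invariant $\Theta_U^{-1}\nabla$ takes the value $1$ on the handlebody itself, and $\Theta_U^{-1}$ plays the role of the normalizing series $\mathsf T_g$ of \cite{CHM}. The functor of \cite{CHM} does more than is needed for Theorem \ref{thm:main}: it treats all Lagrangian cobordisms, and its composition law does not involve the associator.

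We have not reproved the other theorems of \cite{ABMP}, on the universality of their invariant $\nabla_G$ and on the first Johnson homomorphism. The argument above shows that the extension of $\LMO$ to the Ptolemy groupoid does not depend on them.

\end{document}
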